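\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\Be}{\mathord}{mcy}{"42}

\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\Ga}{\mathbf G_{\mathrm a}}
\newcommand{\HH}{\mathrm H}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\etBr}{\text{\rm\'et},\,\mathrm{Br}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Isom}{\underline{Isom}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
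\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{iexmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{irem}{Remark}

\title[Descent beyond the \'Etale Brauer-Manin Obstruction]{Descent beyond the \'Etale Brauer-Manin Obstruction in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a number field, descent along torsors under linear algebraic groups is equivalent to the \'etale Brauer-Manin obstruction. We show that this fails over every global function field. There is a smooth projective, geometrically simply connected threefold with nonempty Brauer-Manin set whose lack of rational points is detected by a torsor under a smooth connected unipotent group.

We also locate the failure. For smooth groups with split unipotent radical, the two obstructions remain equivalent. When non-smooth groups are admitted, descent cuts out exactly the rational points of every quasi-projective variety, and is therefore the only obstruction to the Hasse principle.
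\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Failures of the Hasse principle are usually explained either by Brauer classes or by descent along torsors. Descent under tori is due to J.-L.\ Colliot-Th\'el\`ene and J.-J.\ Sansuc \cite{CTS87}. It was extended to noncommutative groups by D.\ Harari and A.\ Skorobogatov \cite{HSk02}, after the latter had found a surface on which the Brauer-Manin obstruction is insufficient \cite{Sko99}.

For smooth projective varieties over number fields, the two methods have been compared completely. Harari \cite{Har02} showed that connected linear groups give nothing beyond the Brauer-Manin obstruction. C.\ Demarche \cite{Dem09} and Skorobogatov \cite{Sko09}, building on work of M.\ Stoll \cite{Sto07}, proved that descent under all linear groups is equivalent to the Brauer-Manin obstruction applied to \'etale covers. The \'etale homotopy obstruction \cite{HSc13} and iterated descent \cite{Cao20} were candidates for something finer, but they turned out to be equivalent to it as well. This common obstruction does not explain all failures of the Hasse principle, as B.\ Poonen showed \cite{Poo10}.

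Over a global function field, the Brauer-Manin obstruction cuts out the rational points of affine varieties (Harari and J.\,F.\ Voloch \cite{HV13}) and of nonisotrivial curves of genus at least $2$ (B.\ Creutz and Voloch \cite{CV26}). For projective varieties in general it is insufficient, even for a simply connected fourfold (S.\ Kebekus, J.\,V.\ Pereira and A.\ Smeets \cite{KPS22}). To our knowledge, its relation to descent has not been determined. The difficulty is that there are many more groups to consider. A.\ \DJ onlagi\'c \cite{Don25}, in extending the theorems of M.\ Borovoi \cite{Brv96} and Demarche-Harari \cite{DH22} on homogeneous spaces, distinguishes three new kinds:
\begin{itemize}
\item pseudo-reductive groups, for which he develops a satisfactory theory;
\item smooth unipotent groups which are not split, and whose arithmetic is known to be pathological in the noncommutative case (Z.\ Rosengarten \cite{Ros21b});
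\item non-smooth groups.
\end{itemize}

\begin{iexmp}
Let $k$ be a global function field of characteristic $p$, and let $t\in k\setminus k^p$. The equation $y^p=tx^p$ defines an $\alpha_p$-torsor over the affine line. Its fiber at $x\in k_v$ is the class of $tx^p$ in $k_v/k_v^p$, and differentiation recovers $x^p$ from this class. Thus a non-smooth torsor can remember a local point exactly. This is the mechanism of \cite{HV13}. The fibers of a torsor under a smooth group, by contrast, are locally constant.
\end{iexmp}

We show that each of the three kinds of groups behaves differently with respect to descent. Write $X(\A)^{\rm all}$, $X(\A)^{\rm sm}$ and $X(\A)^{\rm sp}$ for the sets of adelic points which survive descent under, respectively, all affine algebraic groups, the smooth ones, and the smooth ones with split unipotent radical. Over every global function field $k$, we prove the following:
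\begin{itemize}
\item There are a smooth projective, geometrically simply connected threefold $X$ and a torsor $f$ over $X$ under a smooth connected unipotent group such that
$$X(\A)^{\etBr}=X(\A)^{\Br}\neq\varnothing\qquad\text{and}\qquad X(\A)^f=\varnothing .$$
This is our main result, Theorem \ref{thmmain}. In particular, the theorems of Harari and Demarche are false in every positive characteristic.
\item For every smooth projective variety $X$, one has $X(\A)^{\rm sp}=X(\A)^{\etBr}$ (Theorem \ref{thmsplit}). So pseudo-reductive groups give nothing new.
\item For every quasi-projective scheme $X$, one has $X(\A)^{\rm all}=X(k)$. A single torsor and a single place suffice (Theorem \ref{thmall}).
\end{itemize}
For smooth projective varieties this gives a chain
$$X(k)\;=\;X(\A)^{\rm all}\;\subseteq\;X(\A)^{\rm sm}\;\subseteq\;X(\A)^{\rm sp}\;=\;X(\A)^{\etBr}$$
in which $X(\A)^{\rm sm}$ can be empty while $X(\A)^{\etBr}$ is not.

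The obstruction in the main result is of the classical kind: its descent set is open and closed, and only finitely many twists of the torsor have adelic points. The complete obstruction of Theorem \ref{thmall} is an elementary projective version of the example above. It has no such finiteness, and it gives no algorithm for finding points. We do not decide whether $X(\A)^{\rm sm}\neq\varnothing$ can hold when $X(k)=\varnothing$, and we prove no new case of the Brauer-Manin statement for homogeneous spaces.

In \emph{Section 2} we recall the obstructions and treat non-smooth groups and groups with split unipotent radical. The proof for the latter follows the strategy of \cite{Sto07,Sko09,Dem09}, with the results of \cite{Don25} and \cite{Ros21a} replacing those of Borovoi and Kottwitz.

In \emph{Section 3} we construct a smooth connected unipotent group $G$, adapting an example of O.\ Gabber, together with infinitesimal subgroups $Z\subseteq N\subseteq G$. The residue theorem gives a reciprocity law for $G$-torsors which locally come from $Z$. On the other hand, every Brauer class on the stack $BN$ is constant on $BZ$, so this law is invisible to the Brauer group.

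In \emph{Section 4} we transfer the discrepancy to a projective variety by a Godeaux-Serre construction. Its Brauer classes are controlled by the purity theorem of K.\ \v Cesnavi\v cius and P.\ Scholze. \emph{Appendix A} states the results that we quote.

\begin{irem}
Unless stated otherwise, $k$ is a global function field of characteristic $p$, with completions $k_v$ and ring of adeles $\A$. The extensions $k_v/k$ are separable. An algebraic group is a group scheme of finite type, a variety is geometrically integral, and cohomology is fppf cohomology. We put $\Br(X)=\HH^2(X,\Gm)$ and $\Br_1(X)=\ker(\Br(X)\to\Br(X_{k_s}))$. The classifying stack of $G$ is $BG$, and $\Sh^1(G)$ is the set of everywhere locally trivial classes in $\HH^1(k,G)$. The unipotent radical of a smooth affine group means the unipotent radical over $k$ of its identity component.
\end{irem}

\section{Generalities on Descent}

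The first subsection fixes the definitions. The other two identify the descent set for the largest and for the smallest of our three classes of groups.

\subsection{Descent Sets and Brauer-Manin Sets}

Let $f:Y\to X$ be a torsor under an affine algebraic group $G$. For a point $x\in X(K)$ with values in a field, let $Y(x)\in\HH^1(K,G)$ be the class of the fiber.

\begin{defn}
The \emph{descent set} $X(\A)^f$ consists of the points $(x_v)\in X(\A)$ for which there is $\xi\in\HH^1(k,G)$ with $Y(x_v)=\xi_{k_v}$ for all $v$.

Let $X'\to X$ be a torsor under a finite \'etale group $F$. For an $F$-torsor $E$ over $k$, let $X'_E=\Isom_F(E_X,X')$ be the corresponding twist. The \emph{\'etale Brauer-Manin set} $X(\A)^{\etBr}$ consists of the adelic points which, for every such $X'\to X$, lift to $X'_E(\A)^{\Br}$ for some $E$.
\end{defn}

All these sets contain $X(k)$. If the variety $X$ is geometrically simply connected, then every $X'\to X$ as above comes from $k$, so one of its twists has a section. In this case $X(\A)^{\etBr}=X(\A)^{\Br}$.

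\begin{lem}\label{lemloc}
Let $X$ be proper and let $G$ be smooth and connected. The map $X(k_v)\to\HH^1(k_v,G)$ given by $x\mapsto Y(x)$ is locally constant for all $v$, and trivial for almost all $v$. The set $X(\A)^f$ is open and closed, and only finitely many classes $\xi$ occur in its definition.
\end{lem}
\begin{proof}
For $\xi\in\HH^1(k_v,G)$, the twist of $Y_{k_v}$ by $\xi$ is smooth over $X_{k_v}$. Its $k_v$-points therefore have open image, and this image is the set of $x$ with $Y(x)=\xi$.

Outside finitely many places, $Y$ extends to a torsor over a proper model of $X$ under a smooth group scheme with connected fibers. At these places every $Y(x)$ is trivial by Lang's theorem and Hensel's lemma. The rest follows from the compactness of $X(k_v)$ and Theorem \ref{factfin}(a).
\end{proof}

\subsection{Non-smooth Groups}

Let $H=\alpha_p^{n+1}\rtimes\Gm$, where $\Gm$ acts by scalar multiplication. Given $t\in k\setminus k^p$, consider
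$$Y=\big\{(x,y)\in(\mathbb A^{n+1}\setminus0)\times\mathbb A^{n+1}\;:\;y_i^p=tx_i^p\text{ for all }i\big\}.$$
The action $(b,\lambda)(x,y)=(\lambda x,\lambda y+b)$ makes $f:Y\to\PP^n$, $(x,y)\mapsto[x]$, into an $H$-torsor.

\begin{thm}\label{thmall}
Let $k$ be any imperfect field, $X\subseteq\PP^n_k$ a locally closed subscheme and $\xi\in\HH^1(k,H)$. Let $K/k$ be a separable field extension, and let $x\in X(K)$ satisfy $Y(x)=\xi_K$. Then $x\in X(k)$, and $x$ is determined by $\xi$.

In particular, over a global function field, $X(\A)^{\rm all}=X(\A)^f=X(k)$.
\end{thm}
\begin{proof}
Let $K$ be a field over $k$. By Hilbert's Theorem 90, every $H$-torsor over $K$ is induced by an $\alpha_p^{n+1}$-torsor $\{y_i^p=c_i\}$ with $c\in K^{n+1}$. Two classes in $\HH^1(K,\alpha_p^{n+1})=(K/K^p)^{n+1}$ induce the same $H$-torsor exactly when they lie in one orbit of $\Gm(K)$, which acts by $c\mapsto\lambda^pc$. The fiber of $Y$ at $[x]$ corresponds to $(tx_i^p)_i$.

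Represent $\xi$ by $c\in k^{n+1}$. If $Y(x)=\xi_K$, then after rescaling the coordinates of $x$ we have
$$c_i=b_i^p+tx_i^p\qquad\text{with }b_i\in K.$$
Since $K/k$ is separable, the fields $k$ and $K^p$ are linearly disjoint over $k^p$. Hence $1$ and $t$ are linearly independent over $K^p$, and $c_i\in k\cap(K^p+tK^p)=k^p+tk^p$. It follows that $x_i$ lies in $k$ and is determined by $c_i$.
\end{proof}

\subsection{Groups with Split Unipotent Radical}

\begin{thm}\label{thmsplit}
Let $X$ be a smooth projective variety over $k$. Then $X(\A)^{\rm sp}=X(\A)^{\etBr}$. The same set is obtained by using only the smooth groups with reductive identity component.
\end{thm}
\begin{proof}
Fix $x=(x_v)\in X(\A)$.

\emph{Step 1: If $x$ survives descent under all smooth groups with reductive identity component, then $x\in X(\A)^{\etBr}$.} Let $X'\to X$ be a torsor under a finite \'etale group $F$. Let $\Sigma$ be a set of representatives of the $F$-torsors $E$ over $k$ such that $x$ lifts to $X'_E(\A)$. It is finite by Theorem \ref{factfin}(a). Suppose that no lift of $x$ to any $X'_E$ is orthogonal to $\Br(X'_E)$.

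The lifts to $X'_E$ form a compact set, so there is a finite subset $B_E\subseteq\Br(X'_E)$ to which none of them is orthogonal. By Theorem \ref{factgab}, the classes in $B_E$ come from a single torsor $P_E\to X'_E$ under a product $L_E$ of groups $\mathrm{PGL}_n$.

For a $k$-scheme $S$, let $\mathcal M(S)$ be the groupoid of pairs $(E',(Q_E)_{E\in\Sigma})$, where $E'$ is an $F$-torsor over $S$ and $Q_E$ is an $L_E$-torsor over the finite \'etale $S$-scheme $\Isom_F(E_S,E')$. Any two objects are \'etale-locally isomorphic. So $\mathcal M=BG$, where $G$ is the automorphism group of the object over $k$ in which all torsors are trivial. This group is an extension of $F$ by $\prod_E\mathrm R_{E/k}(L_E)$, so it is smooth with reductive identity component.

The pair $(X',(P_E))$ is a $G$-torsor over $X$. By assumption, an object $(E',(Q_E))$ of $\mathcal M(k)$ is isomorphic to its fiber at $x_v$ for every $v$. We may assume that $E'\in\Sigma$. The isomorphisms then provide a lift $(x'_v)\in X'_{E'}(\A)$ of $x$. They also identify each $P_{E'}(x'_v)$ with the restriction of $Q_{E'}$ to the identity point of $\Isom_F(E',E')$, which is a torsor over $k$. So $(x'_v)$ is orthogonal to $B_{E'}$, a contradiction.

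\emph{Step 2: If $x\in X(\A)^{\etBr}$, then $x\in X(\A)^{\rm sp}$.} Let $Y\to X$ be a torsor under a smooth affine group $G$ with split unipotent radical. Put $F=G/G^0$ and $X'=Y/G^0$, and choose a lift $x'\in X'_E(\A)^{\Br}$ of $x$. Let $\mathcal G=BG\times_{BF}\Spec k$ be the gerbe of lifts of $E$ to a $G$-torsor. The torsor $Y$ gives a morphism $X'_E\to\mathcal G$. It suffices to show that the images of the $x'_v$ in $\mathcal G(k_v)$ come from one object of $\mathcal G(k)$.

We first show that $\mathcal G(k)$ is nonempty. Embed $G$ in $\mathrm{SL}_n$, and let $V$ be the fiber of $\mathcal G\to B\mathrm{SL}_n$ over the trivial torsor. It is a homogeneous space of $\mathrm{SL}_n$ with $V_{k_s}\simeq(\mathrm{SL}_n/G^0)_{k_s}$. The scheme $X''=X'_E\times_{\mathcal G}V$ is an $\mathrm{SL}_n$-torsor over $X'_E$, so $x'$ lifts to $x''\in X''(\A)$.

The torsor $X''\to X'_E$ is Zariski-locally trivial, and the coordinate ring of $\mathrm{SL}_n$ is factorial with only constant units. Hence $X''$ and $X'_E$ have the same units and the same Picard group over $k_s$. The Hochschild-Serre spectral sequence gives $\Br_1(X'_E)\cong\Br_1(X'')$. Therefore the image of $x''$ in $V(\A)$ is orthogonal to $\Br_1(V)$, and $V(k)\neq\varnothing$ by Theorem \ref{factdon}(a).

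Thus $\mathcal G\simeq BH$ for a $k_s/k$-form $H$ of $G^0$, and $X'_E$ carries an $H$-torsor. Let $\xi_v\in\HH^1(k_v,H)$ be its fiber at $x'_v$. Almost all $\xi_v$ are trivial, as in Lemma \ref{lemloc}. Let $\overline H$ be the quotient of $H$ by its unipotent radical. Over $k$ and over each $k_v$, the map $\HH^1(-,H)\to\HH^1(-,\overline H)$ is surjective by Theorem \ref{factdon}(b). It is also injective, because splitness descends along separable extensions, so that every twist of the radical has trivial $\HH^1$.

Finally, every central extension of $\overline H$ by $\Gm$ defines a Brauer class on $X'_E$, whose value at $x'_v$ is the coboundary of the image of $\xi_v$. Since $x'$ is orthogonal to these classes, Theorem \ref{factros} shows that $(\xi_v)$ comes from $\HH^1(k,H)$.
\end{proof}

\section{A Reciprocity Law for Wound Groups}

In this section we construct the groups $Z\subseteq N\subseteq G$. Their two essential properties are Proposition \ref{proprec}, which produces an obstruction, and Proposition \ref{propinv}, which hides it from the Brauer group.

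Fix $t\in k\setminus k^p$. For a place $v$ with residue field $\mathbf F_v$ and for $c\in k_v$, put
$$\res_v(c)=\mathrm{Tr}_{\mathbf F_v/\mathbf F_p}\mathrm{Res}_v(c\,dt).$$
By the residue theorem, $\sum_v\res_v$ vanishes on $k$. The continuous characters of $\A/k$, viewed with values in $\mathbf F_p$, are the maps $c\mapsto\sum_v\res_v(gc_v)$ with $g\in k$.

\subsection{A Central Extension}

Consider the additive polynomials
$$\Phi(u,w)=u-t^{p-1}u^p+w^p,\qquad \Psi(a,a')=a+t^{p-1}a^{p^2}-a'^{\,p}.$$
They define smooth surjections $\Ga^2\to\Ga$. Let $W=\ker\Phi$ and $A=\ker\Psi$. These groups are smooth. They are connected, since over $k^{1/p}$ they become isomorphic to $\Ga$, with respective coordinates $t^{(p-1)/p}u-w$ and $a'-t^{(p-1)/p}a^p$. For every field $K$ over $k$,
$$\HH^1(K,W)=K/\Phi(K^2),\qquad\HH^1(K,A)=K/\Psi(K^2).$$

The form $w^pdt$ is exact, and the Cartier operator sends $t^{p-1}u^pdt$ to $u\,dt$. As that operator preserves the trace of the residue, we get
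\begin{equation}\label{eqres}
\res_v(\Phi(u,w))=0\qquad\text{for all }u,w\in k_v.
\end{equation}

For $\ba=(a,a')$ and $\bb=(b,b')$, put
$$h(\ba,\bb)=(ab^p-a^pb,\;ab'-a'b).$$
Expanding both sides shows that $\Phi(h(\ba,\bb))=b^p\,\Psi(\ba)-a^p\,\Psi(\bb)$. Hence $h$ restricts to a biadditive map $A\times A\to W$. It is a variant of the pairing in Gabber's noncommutative wound groups, which are studied in \cite[\S2]{Ros21b}.

\begin{defn}
Let $U$ be the scheme $A\times A\times W$ with the group law
\begin{equation}\label{eqlaw}
(\ba,\bb,\bu)(\ba_1,\bb_1,\bu_1)=\big(\ba+\ba_1,\;\bb+\bb_1,\;\bu+\bu_1+h(\ba,\bb_1)\big).
\end{equation}
\end{defn}

This is a smooth connected unipotent group, and a central extension of $A^2$ by $W$.

\begin{lem}\label{leminj}
For every field $K$ over $k$, the map $\HH^1(K,W)\to\HH^1(K,U)$ is injective.
\end{lem}
\begin{proof}
Since $W$ is central, two classes have the same image exactly when their difference is the coboundary of a point of $A^2(K)$. All these coboundaries vanish, because $U(K)\to A^2(K)$ is surjective.
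\end{proof}

\subsection{Removing Locally Trivial Torsors}

A $U$-torsor over $k$ which comes from $W$ at every place need not come from $W$ globally, because $\Sh^1(A)$ may be nonzero. We remove this difficulty by passing to an extension of $A$.

\begin{lem}\label{lemeff}
There are $g_1,\dots,g_r\in k$ such that, for the smooth connected commutative group
$$A'=\big\{(\ba,\bu_1,\dots,\bu_r)\in A\times(\Ga^2)^r\;:\;\Phi(\bu_i)=g_ia^{p^2}\text{ for all }i\big\},$$
the map $\Sh^1(A')\to\HH^1(k,A)$ is zero.
\end{lem}
\begin{proof}
Any such group is an extension of $A$ by $W^r$, hence smooth and connected. By Theorem \ref{factfin}(a), we can choose finitely many $c_1,\dots,c_r\in k$ representing the nonzero elements of $\Sh^1(A)$. Let $P_i$ be the torsor $\Psi(\ba)=c_i$. It has points over all $k_v$, and integral points for almost all $v$ by Lang's theorem. So $P_i(\A)$ is a coset of $A(\A)$ in $\A^2$.

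Consider the continuous homomorphism $\lambda:\A^2\to\A/k$ given by $\ba\mapsto a^{p^2}$. The subgroup $\lambda(A(\A))$ is compact by Theorem \ref{factfin}(b). We claim that its coset $\lambda(P_i(\A))$ does not contain $0$. Indeed, an adele whose $p$-th power lies in $k$ lies in $k$ itself. So if $\ba\in P_i(\A)$ and $\lambda(\ba)=0$, then $a\in k$, and the equation of $P_i$ gives $a'\in k$. This contradicts $P_i(k)=\varnothing$.

Some character of $\A/k$ therefore vanishes on the subgroup and not on the coset. In other words, there is $g_i\in k$ with
\begin{equation}\label{eqsep}
\sum\nolimits_v\res_v\big(g_ia_v^{p^2}\big)\neq0\qquad\text{for all }\ba\in P_i(\A).
\end{equation}

Define $A'$ by these elements. It is the kernel of a surjection $\Ga^{2+2r}\to\Ga^{1+r}$, so each of its torsors over $k$ has the form
$$\Psi(\ba)=c,\qquad\Phi(\bu_j)=g_ja^{p^2}+e_j\quad(1\le j\le r)$$
with $c,e_j\in k$. Its image in $\HH^1(k,A)$ is the class of $c$. Suppose that the torsor is locally trivial and that this image is nonzero. After a translation, $c=c_i$ for some $i$. The torsor has an adelic point, again by Lang's theorem. Apply $\sum_v\res_v$ to the equation with $j=i$ at this point. The left side gives $0$ by \eqref{eqres}. The right side gives a nonzero value by \eqref{eqsep} and the residue theorem. This is a contradiction.
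\end{proof}

\begin{defn}
Let $G=U\times_{A^2}(A')^2$. Explicitly, $G$ is the scheme $A'\times A'\times W$ with the law \eqref{eqlaw}, where $h$ is composed with the projections $A'\to A$. Let $Z\simeq\alpha_p$ be the subgroup $\{(0,z):z^p=0\}$ of $W\subseteq G$.
\end{defn}

The group $G$ is smooth, connected and unipotent, of nilpotency class $2$. An element $\zeta$ of a field $K$ over $k$ defines the $Z$-torsor $z^p=\zeta$. We write $[\zeta]$ for the induced class in $\HH^1(K,G)$. The induced class in $\HH^1(K,W)=K/\Phi(K^2)$ is that of $\zeta$, since $\Phi(0,z)=z^p$.

\begin{prop}\label{proprec}
Let $\zeta_v\in k_v$ be given for all $v$, with $\zeta_v=0$ for almost all $v$. If some $\xi\in\HH^1(k,G)$ satisfies $\xi_{k_v}=[\zeta_v]$ for all $v$, then $\sum_v\res_v(\zeta_v)=0$.
\end{prop}
\begin{proof}
The image of $\xi$ in $\HH^1(k,A')^2$ is locally trivial. By Lemma \ref{lemeff}, its image in $\HH^1(k,A)^2$ is trivial. Hence the image of $\xi$ in $\HH^1(k,U)$ comes from a class in $\HH^1(k,W)$, represented by some $c\in k$. By Lemma \ref{leminj}, we have $c-\zeta_v\in\Phi(k_v^2)$ for all $v$. Now \eqref{eqres} gives $\sum_v\res_v(\zeta_v)=\sum_v\res_v(c)=0$.
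\end{proof}

\begin{exmp}
If $k=\mathbf F_q(t)$, then $\Sh^1(A)=0$, so we may take for $G$ the three-dimensional group $U$. Indeed, $\A=k\oplus\Lambda$ with $\Lambda=t^{-1}\mathcal O_\infty\times\prod_{v\neq\infty}\mathcal O_v$, and $\Psi$ maps $\Lambda^2$ into $\Lambda$. An element of $k\cap\Psi(\A^2)$ therefore lies in $\Psi(k^2)$.
\end{exmp}

\subsection{An Infinitesimal Subgroup}

Let $N$ be the scheme $\alpha_{p^3}\times\alpha_p\times\alpha_p$ with the group law
$$(s,y,z)(s_1,y_1,z_1)=(s+s_1,\;y+y_1,\;z+z_1+s^py_1).$$
We embed it in $G$ as follows. If $s^{p^3}=0$ and $y^p=0$, then $\ba=(s^p,s)$ and $\bb=(0,y)$ are points of $A$. Their first coordinates have vanishing $p^2$-th power, so they lift to $A'$ with all $\bu_i=0$. Moreover $h(\ba,\bb)=(0,s^py)$. Hence
$$(s,y,z)\longmapsto\big(\ba,\;\bb,\;(0,z)\big)$$
is an injective homomorphism $N\to G$. It identifies $Z$ with $\{s=y=0\}$.

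\begin{prop}\label{propinv}
The restriction to $BZ$ of any class $\beta\in\HH^2(BN,\Gm)$ comes from $\Br(k)$.
\end{prop}
\begin{proof}
After subtracting a constant class, we may assume that $\beta$ vanishes at the trivial torsor. The corresponding $\Gm$-gerbe over $BN$ then has a $k$-point. It is thus $B\widetilde N$ for a central extension $\widetilde N$ of $N$ by $\Gm$. We must show that this extension splits over $Z$.

Let $\widetilde M\subseteq\widetilde N$ be the preimage of the normal subgroup $M=\{s=0\}\simeq\alpha_p^2$. The restricted Lie algebra $\Lie\widetilde M$ has a basis $\epsilon,e_y,e_z$, where $\epsilon$ spans $\Lie\Gm$ and $e_y,e_z$ lift the coordinate vectors of $\Lie M$. The element $\epsilon$ is central, and
$$\epsilon^{[p]}=\epsilon,\qquad e_y^{[p]}=\eta\epsilon,\qquad e_z^{[p]}=\chi\epsilon,\qquad[e_y,e_z]=\kappa\epsilon$$
for some $\eta,\chi,\kappa\in k$.

Let $R=k[s]/(s^{p^3})$. As $R$ is local, the point $(s,0,0)\in N(R)$ lifts to $g\in\widetilde N(R)$. Conjugation by $(s,0,0)$ sends $(0,y,z)$ to $(0,y,z+s^py)$. So the automorphism $\mathrm{Ad}(g)$ of the restricted Lie algebra $\Lie\widetilde M\otimes_kR$ fixes $\epsilon$ and satisfies
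$$\mathrm{Ad}(g)(e_y)=e_y+s^pe_z+\rho\epsilon,\qquad\text{where }\rho=\textstyle\sum_i\rho_is^i\in R.$$
It fixes $e_y^{[p]}=\eta\epsilon$, so the $p$-th power of the right side is $\eta\epsilon$. We expand this power by Jacobson's formula. All brackets of length at least $3$ vanish, and we obtain
$$s^{p^2}\chi+\rho^p+\delta\,s^p\kappa=0\quad\text{in }R,$$
where $\delta=1$ if $p=2$ and $\delta=0$ otherwise. The coefficient of $s^{p^2}$ gives $\chi+\rho_p^{\,p}=0$.

Thus $e=e_z+\rho_p\epsilon$ satisfies $e^{[p]}=0$. Such an element is tangent to a unique homomorphism $\alpha_p\to\widetilde N$ (\cite[II, \S7, 3.5]{DG70}), and this homomorphism splits the extension over $Z$.
\end{proof}

\section{Applications}

We now pass from $BN$ to projective varieties. The first subsection shows that, on a quotient of a complete intersection, Brauer classes see nothing more than the $N$-torsor. The second constructs such a quotient with prescribed local behavior.

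\subsection{Brauer Classes on Godeaux-Serre Varieties}

Let $N$ act linearly on an affine space $V$. Let $C\subseteq V$ be a complete intersection of dimension at least $4$, defined by $N$-invariant homogeneous polynomials of positive degree, and let $\widetilde X\subseteq\PP(V)$ be the associated projective scheme. We allow $\widetilde X$ to be non-reduced. Suppose that $N$ acts freely on $\widetilde X$ and that $X=\widetilde X/N$ is smooth. Then $\widetilde X\to X$ is an $N$-torsor.

\begin{prop}\label{proplef}
The scheme $X$ is geometrically connected and geometrically simply connected. For every $\beta\in\Br(X)$ there is $\beta_0\in\HH^2(BN,\Gm)$ such that
$$\beta(x)=\beta_0\big(\widetilde X(x)\big)\quad\text{in }\Br(K)$$
for all fields $K$ over $k$ and all $x\in X(K)$.
\end{prop}
\begin{proof}
Since $N$ is infinitesimal, $\widetilde X\to X$ is a universal homeomorphism. The first assertion thus follows from Theorem \ref{factlef}(b).

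Consider the stack $\mathcal C=[C/N]$, its closed substack $BN=[\{0\}/N]$, and the complement $\mathcal C^*$, which is a $\Gm$-torsor over $X$. The \v Cech nerve of $C\to\mathcal C$ consists of the schemes $N^j\times C$. In each of them, the preimage of $BN$ is supported at one closed point, whose local ring is a complete intersection of dimension at least $4$. By Theorem \ref{factlef}(a) and the descent spectral sequence, $\HH^i_{BN}(\mathcal C,\mu_n)=0$ for $i\le3$ and all $n\geq 1$. Hence $\HH^2(\mathcal C,\mu_n)\to\HH^2(\mathcal C^*,\mu_n)$ is surjective.

The class $\beta$ is torsion because $X$ is smooth, so it lifts to some $\HH^2(X,\mu_n)$. Its pullback to $\mathcal C^*$ therefore extends to a class $\gamma\in\HH^2(\mathcal C,\Gm)$. Let $\beta_0$ be the restriction of $\gamma$ to $BN$.

Let $x\in X(K)$. By Hilbert's Theorem 90, it lifts to a point $c\in\mathcal C^*(K)$. This point consists of the torsor $\widetilde X(x)$ and an equivariant map from it to $C$. Scaling that map gives a morphism $\ell:\mathbb A^1_K\to\mathcal C$ which sends $0$ to the point $\widetilde X(x)$ of $BN$. On $\mathbb A^1_K\setminus\{0\}$, the morphism $\ell$ lands in $\mathcal C^*$, and its composition with $\mathcal C^*\to X$ is constant with value $x$. So $\ell^*\gamma$ agrees there with the constant class $\beta(x)$. As $\mathbb A^1_K$ is regular, the two classes agree on all of $\mathbb A^1_K$. Evaluating at $0$ gives the formula.
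\end{proof}

The use of purity on the affine cone to study a complete intersection goes back to \cite{SGA2}. For flat cohomology, see \cite{CS24} and \cite{CZ}.

\subsection{The Main Result and Proof}

\begin{thm}\label{thmmain}
Let $k$ be a global function field. There exist a smooth projective, geometrically simply connected threefold $X$ over $k$, a smooth connected unipotent group $G$ of nilpotency class $2$, and a $G$-torsor $f:Y\to X$ such that
$$X(\A)^{\etBr}=X(\A)^{\Br}\neq\varnothing\qquad\text{and}\qquad X(\A)^f=\varnothing.$$
\end{thm}

The group $G$ is the one from Section 3. The idea is to build $X$ around a finite scheme $D$ which has points everywhere locally, and whose adelic points all violate the reciprocity law of Proposition \ref{proprec}. We begin with $D$.

\begin{lem}\label{lemfin}
There exist a place $v_0$, an element $\zeta\in k$ and finite \'etale $k$-schemes $D_0,D_1$ such that:
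\begin{enumerate}[(a)]
\item $D_0(k_{v_0})=\varnothing$, and $D_0(k_v)\neq\varnothing$ for all $v\neq v_0$;
\item $D_1(k_{v_0})\neq\varnothing$ and $\res_{v_0}(\zeta)\neq0$;
\item $\res_v(\zeta)=0$ for every $v\neq v_0$ with $D_1(k_v)\neq\varnothing$.
\end{enumerate}
\end{lem}
\begin{proof}
Take any $v_0$. Since $k$ is dense in $k_{v_0}$, there is $\zeta\in k$ with $\res_{v_0}(\zeta)\neq0$. By weak approximation, there is a separable quadratic extension which splits at $v_0$, and which does not split at any of the finitely many other places with $\res_v(\zeta)\neq0$. Let $D_1$ be its spectrum.

By Artin-Schreier theory and approximation, there is a Galois extension $L/k$ with group $(\mathbf Z/p)^2$ whose decomposition group at $v_0$ is the whole group. No subfield of degree $p$ splits at $v_0$. At an unramified place the decomposition group is cyclic, so one of these subfields splits. Let $D_0$ be the disjoint union of their spectra and of the spectrum of a separable quadratic extension which does not split at $v_0$, but splits at all other places ramified in $L$.
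\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Keep the notation of Lemma \ref{lemfin}, and put $D=D_0\sqcup D_1$.

\emph{Step 1: The ambient quotient.} Choose a faithful representation $V_0$ of $N$ which has a nonzero trivial summand. Let $N$ act on $V=\mathrm{End}(V_0)^5$ by left multiplication. Let $\PP(V)^0$ be the open set where at least one of the five matrices is invertible. Its complement has codimension $5$. The action on $\PP(V)^0$ is free: an element which fixes one of its points acts on $V_0$ as a scalar, hence trivially.

Let $\pi:\PP(V)\to P=\mathrm{Proj}\,k[V]^N$ be the quotient map. It is finite and a universal homeomorphism, and over $P^0=\pi(\PP(V)^0)$ it is an $N$-torsor (\cite[V, Thm.\ 4.1]{SGA3}). The scheme $P^0$ is smooth, being faithfully flatly covered by a smooth scheme. Let $Y\to P^0$ be the $G$-torsor induced along $N\subseteq G$.

Embed $P$ in a projective space by the invariants of a sufficiently divisible degree. A form on this projective space pulls back to an $N$-invariant homogeneous polynomial on $V$.

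\emph{Step 2: There is a closed immersion $D\to P^0$ such that $\pi$ restricts to the trivial torsor over $D_0$, and to the torsor induced by $z^p=\zeta$ over $D_1$.} Let $E$ be an $N$-torsor over $k$, and let ${}_EV$ be the twist of $V$ by $E$. Twisting $\pi$ gives a universal homeomorphism $\PP({}_EV)\to P$, and over the preimage of $P^0$ the pullback of the torsor $\pi$ is isomorphic to $E$.

For each finite separable extension $L/k$, a dense open subset of the projective space $\PP({}_EV)$ has infinitely many closed points with residue field $L$. The images of these points in $P$ still have residue field $L$, because the residual extensions are both separable and purely inseparable. We apply this to the components of $D$ one at a time, choosing distinct points.

\emph{Step 3: A fourfold.} By Theorem \ref{factbert}, we may cut $P$ by $\dim P-4$ general hypersurfaces of large degree containing $D$. The result is a smooth projective scheme $X_1$ of dimension $4$ with $D\subseteq X_1\subseteq P^0$. It avoids $P\setminus P^0$ because that set has codimension $5$.

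By Lemma \ref{lemloc}, there is a finite set $S$ of places, containing $v_0$, such that $Y(x)$ is trivial for all $v\notin S$ and $x\in X_1(k_v)$. For $v\in S$, let
$$\mathcal U_v=\{x\in X_1(k_v):Y(x)=Y(d)\text{ for some }d\in D(k_v)\}.$$
By the same lemma, this is an open neighborhood of $D(k_v)$.

\emph{Step 4: There is a smooth hypersurface section $X$ of $X_1$, containing $D$, with $X(k_v)\subseteq\mathcal U_v$ for all $v\in S$.} Choose forms $f_1,\dots,f_m$ of a common degree $e$ which vanish on $D$ and have no other common zero on $X_1$. By repeating them, we may take $m$ as large as we wish. Choose a separable extension of $k$ of degree $m$ which remains a field over $k_v$ for each $v\in S$, and let $\nu$ be its norm form in some basis.

For $v\in S$, the form $F_0=\nu(f_1,\dots,f_m)$ has no zero on $X_1(k_v)\setminus D(k_v)$. In particular, it has none on the compact set $X_1(k_v)\setminus\mathcal U_v$. The latter property persists for all forms of degree $me$ which are $v$-adically close to $F_0$.

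In the vector space of forms of degree $me$ vanishing on $D$, those which cut out a smooth threefold on $X_1$ contain a dense Zariski open subset, by Theorem \ref{factbert}. By weak approximation, this subset has a $k$-point close to $F_0$ at every $v\in S$. Let $X\subseteq X_1$ be its zero scheme, and let $f$ be the restriction of $Y$ to $X$.

The scheme $\widetilde X=\pi^{-1}(X)$ is a complete intersection of dimension $3$ in $\PP(V)$, defined by invariant forms. So Proposition \ref{proplef} applies. In particular, $X$ is a geometrically simply connected variety, and $X(\A)^{\etBr}=X(\A)^{\Br}$.

\emph{Step 5: $X(\A)^{\Br}$ is nonempty.} By Lemma \ref{lemfin}, we can choose a point $x_v\in D(k_v)\subseteq X(k_v)$ for every $v$. By Step 2, each torsor $\widetilde X(x_v)$ is induced from $Z$. Let $\beta\in\Br(X)$. By Propositions \ref{proplef} and \ref{propinv}, there is a single class in $\Br(k)$ whose restriction to $k_v$ is $\beta(x_v)$ for every $v$. The local invariants of this class sum to zero. Hence $(x_v)\in X(\A)^{\Br}$.

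\emph{Step 6: $X(\A)^f$ is empty.} Let $(x_v)\in X(\A)$ be arbitrary. For $v\in S$, Step 4 gives $d_v\in D(k_v)$ with $Y(x_v)=Y(d_v)$. Put $\zeta_v=\zeta$ if $v\in S$ and $d_v$ lies in $D_1$, and put $\zeta_v=0$ in all other cases. By Steps 2 and 3, $Y(x_v)=[\zeta_v]$ for every place $v$.

Lemma \ref{lemfin}(a) forces $\zeta_{v_0}=\zeta$, and Lemma \ref{lemfin}(c) gives $\res_v(\zeta_v)=0$ for $v\neq v_0$. Therefore
$$\sum\nolimits_v\res_v(\zeta_v)=\res_{v_0}(\zeta)\neq0.$$
By Proposition \ref{proprec}, the classes $Y(x_v)$ do not come from $\HH^1(k,G)$.
\end{proof}

\begin{rem}
Since $Y$ is induced from $\widetilde X\to X$, the descent set of the latter torsor is empty as well. So a finite group scheme of order $p^5$ also gives an obstruction beyond the \'etale Brauer-Manin one. Replacing $5$ by $d+2$ in Step 1, and cutting down to dimension $d+1$ in Step 3, gives examples of every dimension $d\geq3$.
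\end{rem}

\appendix
\section{Results from the Literature}

Besides class field theory and the basic theory of algebraic groups, the paper relies on the following statements. The field $k$ is a global function field.

\begin{fact}\label{factfin}
\begin{enumerate}[(a)]
\item For an affine algebraic group $G$ over $k$, the map $\HH^1(k,G)\to\prod_v\HH^1(k_v,G)$ has finite fibers \emph{(\cite[Thm.\ 1.3.3]{Con12} and twisting)}.
\item For a smooth connected unipotent group $A$ over $k$, the quotient $A(\A)/A(k)$ is compact \emph{(\cite[IV, 1.3]{Oes84})}.
\end{enumerate}
\end{fact}

\begin{fact}[\DJ onlagi\'c]\label{factdon}
\begin{enumerate}[(a)]
\item Let $V$ be a homogeneous space of a pseudo-reductive group over $k$, with smooth connected geometric stabilizer. If some point of $V(\A)$ is orthogonal to $\Br_1(V)$, then $V(k)\neq\varnothing$. \emph{(This is \cite[Thm.\ 5.3.1(a)]{Don25}, together with the inclusion $\Be(V)\subseteq\Br_1(V)/\Br(k)$ shown in \cite[\S5.2]{Don25}.)}
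\item Over any field $K$, the map $\HH^1(K,H)\to\HH^1(K,H/R)$ is surjective whenever $R$ is a normal unipotent subgroup of an algebraic group $H$ \emph{(see \cite[Lem.\ 4.3.1]{Don25})}.
\end{enumerate}
\end{fact}

\begin{fact}[Rosengarten, {\cite[\S1]{Ros21a}}]\label{factros}
Let $H$ be a pseudo-reductive group over $k$. The sequence of pointed sets
$$\HH^1(k,H)\longrightarrow\bigoplus\nolimits_v\HH^1(k_v,H)\longrightarrow\mathrm{Hom}\big(\mathrm{Ext}^1(H,\Gm),\mathbf Q/\mathbf Z\big)$$
is exact. The second map pairs a family $(\xi_v)$ with a central extension of $H$ by $\Gm$ by summing the invariants of the coboundaries of the $\xi_v$.
\end{fact}

\begin{fact}[Gabber, see \cite{dJ}]\label{factgab}
On a smooth projective scheme over a field, every class in $\HH^2(-,\Gm)$ is the coboundary of a $\mathrm{PGL}_n$-torsor for some $n$.
\end{fact}

\begin{fact}\label{factlef}
\begin{enumerate}[(a)]
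\item Let $(R,\mathfrak m)$ be a Noetherian local complete intersection ring. For every commutative finite flat $R$-group $M$, one has $\HH^i_{\mathfrak m}(R,M)=0$ for $i<\dim R$ \emph{(the main theorem of \cite{CS24})}.
\item Over an algebraically closed field, a complete intersection of dimension at least $2$ in projective space, smooth or not, is connected and simply connected \emph{(\cite[XII, \S3]{SGA2})}.
\end{enumerate}
\end{fact}

\begin{fact}[Bertini, see \cite{KA79}]\label{factbert}
Let $P$ be a projective scheme over an infinite field, $P^0\subseteq P$ a smooth open subscheme of pure dimension at least $2$, and $D\subseteq P^0$ a finite \'etale closed subscheme. For large $e$, a general hypersurface of degree $e$ containing $D$ meets $P^0$ in a smooth divisor and contains no irreducible component of $P\setminus P^0$.
\end{fact}

\end{document}
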